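\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\Games}{\mathbf{Games}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\MRel}{\mathbf{MRel}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\Rightarrow}

\title{Convergent Presentations of First-Order Strategies\\ and of Bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dependencies that proofs create between first-order quantifiers form a monoidal category of games and strategies, which Mimram presented by finitely many generators and equations. He asked whether such a presentation can be turned into a rewriting system with good properties, a question which was open already for bialgebras. We show that the category of strategies has a finite \emph{convergent} presentation: every sequence of rewritings stops, at a diagram which depends only on the strategy. The same method gives a convergent presentation of finite relations, with 35 rules on the five usual generators, and one of bicommutative bialgebras, with 52 rules and two derived generators. It also applies to strategies which carry first-order terms as witnesses. Normal forms are recognized by a local condition on wires, and termination is proved by counting how the paths of a diagram meet.
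\end{abstract}

A proof of a first-order sequent receives variables for some quantifiers and chooses witnesses for the others, and each witness may depend on variables received earlier. Game semantics records this information as a \emph{strategy}. For formulas consisting of a prefix of quantifiers, Mimram organized these strategies into a monoidal category $\Games$ and proved that it is finitely presented~\cite{M08,M11}. Thirteen strategies generate all the others, and the equalities between their composites follow from the laws of a bialgebra equipped with a dual.

\paragraph{Rewriting instead of equating.}
A presentation does not say in which direction its equations should be used. One would like a finite set of oriented rules which, applied in any order, bring every composite to a unique normal form. The conclusion of~\cite{M08} asks for such rules for the structures considered there, and singles out the case of bialgebras as an open problem. The question is raised again in~\cite{M15} for an extension of the theory of relations. We construct finite convergent presentations of the following categories.
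\begin{enumerate}
\item The category $\Games$, on the thirteen generators of~\cite{M08} and two derived ones. Left-hand sides have at most five gates (Theorem~\ref{thm:games}).
\item The category $\Rel$ of finite relations, that is, the theory of qualitative bicommutative bialgebras, with 35 rules on its five usual generators (Theorem~\ref{thm:rel}).
\item The category $\MRel$ of matrices over $\mathbb N$, that is, the theory of bicommutative bialgebras, with 52 rules on the five usual generators and two derived ones (Theorem~\ref{thm:mrel}).
\item The category of strategies whose witnesses are terms over a given finite first-order signature (Theorem~\ref{thm:terms}).
\end{enumerate}
Rewriting is planar throughout. The symmetry is an ordinary generator, and only the axioms of monoidal categories are used implicitly. We do not know whether the derived generators can be avoided in the first and third results.

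\paragraph{Dependencies as hooks.}
To draw a strategy, we place all its moves on one line and join dependent moves by right-angled arcs, which we call \emph{hooks}. Hooks with a common end share a part of their route. The resulting diagram has two properties. First, any other diagram for the same strategy contains a small forbidden subdiagram, so finitely many rules suffice. Second, any two hooks meet as little as the topology of the plane allows. Replacing a forbidden subdiagram by hooks therefore simplifies the paths of the whole diagram, even when it increases the number of gates. This gives termination.

\section{Presentations of monoidal categories by rewriting}

\subsection{String diagrams}
All monoidal categories are strict. A \emph{signature} consists of atomic types and of generators, whose sources and targets are words of atomic types. A \emph{diagram} is a morphism of the free monoidal category on a signature. We identify diagrams with plane pictures up to deformation~\cite{JS}, and draw the source at the top and the target at the bottom.

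An occurrence of a generator is a \emph{gate}. It has \emph{top ports} and \emph{bottom ports}. Every diagram is a composite of \emph{layers} $\id\otimes g\otimes\id$ with one gate each, and consecutive layers may be exchanged when their gates stand side by side. The \emph{graph} of a diagram records its gates and which ports and boundary positions are joined by wires. A diagram $L$ is a \emph{subdiagram} of $D$ when
\[
D=D_2\circ(\id\otimes L\otimes\id)\circ D_1 .
\]
We then write $D=K[L]$ and call $K$ a \emph{context}.

\begin{lemma}\label{lem:slide}
Let $w$ be a wire from a gate $h$ down to a gate $g$. Suppose that $w$ is the rightmost bottom wire of $h$ and the leftmost top wire of $g$, or the leftmost bottom wire of $h$ and the rightmost top wire of $g$. Then $h$ and $g$ form a subdiagram.
\end{lemma}
\begin{proof}
Each gate in a layer between $h$ and $g$ lies on one side of $w$, and gates on opposite sides commute. In the first case, move those on the right above $h$ and those on the left below $g$. The second case is symmetric.
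\end{proof}

\subsection{Convergent presentations}
A \emph{rule} $L\To R$ is a pair of diagrams with the same source and target. It rewrites $K[L]$ into $K[R]$ for every context $K$. A signature with a set of rules is a \emph{3-polygraph} with one 0-cell~\cite{Bur,Poly}. It is \emph{convergent} when there is no infinite sequence of rewritings and every diagram rewrites to a unique irreducible one. It \emph{presents} the quotient of the free monoidal category by the rules.

\begin{lemma}\label{lem:method}
Interpret a signature in a monoidal category $\mathcal C$, bijectively on objects. Suppose that some diagrams are declared \emph{canonical}, and that a set of rules preserving the interpretation is given, such that
\begin{enumerate}
\item each morphism of $\mathcal C$ is represented by exactly one canonical diagram,
\item each diagram which is not canonical can be rewritten,
\item there is no infinite sequence of rewritings.
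\end{enumerate}
Then these rules form a convergent presentation of $\mathcal C$.
\end{lemma}
\begin{proof}
Every diagram rewrites to an irreducible one, which must be the canonical diagram with the same interpretation.
\end{proof}

The use of canonical forms to establish presentations goes back to Burroni~\cite{Bur} and Lafont~\cite{Laf}, and is the method of~\cite{M08}. Lafont gave convergent systems for permutations and for finite functions. He also gave a system for linear maps over $\mathbb Z/2\mathbb Z$, using the derived generator $(x,y)\mapsto(x+y,x)$, and Guiraud proved that it terminates~\cite{Gui}. This is the closest earlier result. Our rays descend from Lafont's stairs, and our triangle is his derived generator. His canonical forms for linear maps rely on elimination over a field, which is not available for relations or over $\mathbb N$.

Bonchi, Gadducci, Kissinger, Soboci\'nski and Zanasi proved convergence for \emph{non-commutative} bialgebras, rewriting \emph{modulo} the symmetric structure~\cite{B2,B3}. We borrow from them the idea of counting paths to prove termination. Here we must also orient commutativity and the laws of the symmetry, and handle paths which turn back.

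\section{Games and strategies}

\subsection{The category of strategies}
We recall the category of~\cite{M08}. A \emph{game} is a finite word over $\{O,P\}$. Its letters are its \emph{moves}, ordered from left to right. They stand for the universal and existential quantifiers of a prefix. The empty game is written $I$.

Given games $A$ and $B$, call \emph{inputs} the $P$-moves of $A$ and the $O$-moves of $B$, and call \emph{outputs} the other moves. A \emph{strategy} $\sigma:A\to B$ is a set of \emph{dependencies} $m\to n$, from an input to an output, whose union with the orders of $A$ and $B$ has no cycle. The composite of $\sigma:A\to B$ and $\tau:B\to C$ has a dependency for each chain of dependencies which joins two moves of $A$ or $C$ through moves of $B$. The tensor product concatenates games and takes the union of strategies. This defines $\Games$; Lemma~\ref{lem:acyclic} below shows that composites are strategies.

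\subsection{Generators}
The signature $\Sigma$ has the following generators, where $X$ is $O$ or $P$:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\mu^X:XX\to X & \delta^X:X\to XX & \gamma^X:XX\to XX\\
\eta^X:I\to X & \eps^X:X\to I\\
\eta^{OP}:I\to OP & \eps^{OP}:PO\to I & \gamma^{OP}:PO\to OP\\
\varphi^O:O\to OP & \varphi^P:PO\to P
\end{array}
\]
The inputs of a gate are called its \emph{entries}, its outputs its \emph{exits}, and its dependencies its \emph{passages}. In the three \emph{crossings} $\gamma^O,\gamma^P,\gamma^{OP}$, a passage links each top port with the bottom port on the opposite side. In all other generators there is a passage from each entry to each exit.

The first three rows are the generators of~\cite{M08}. The two \emph{forks} in the last row are the strategies
\[
\varphi^O=(\mu^O\otimes\id_P)\circ(\id_O\otimes\eta^{OP}),
\qquad
\varphi^P=(\id_P\otimes\eps^{OP})\circ(\delta^P\otimes\id_O).
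\]

We call $\eta^X$ and $\eps^X$ \emph{units}; they have no passage. The \emph{cup} $\eta^{OP}$ and the \emph{cap} $\eps^{OP}$ have one passage, and all other gates have two. A \emph{turn} is a passage between two top ports or between two bottom ports. The \emph{turning} gates, those which have a turn, are the cup, the cap and the forks. The gates $\delta^X$, $\mu^X$ and the crossings are \emph{ordinary}.

\subsection{Paths}
Orient the wires of type $P$ downwards and those of type $O$ upwards. A \emph{path} of a diagram is a maximal directed walk along wires and passages. It starts at an input or a unit, and ends at an output or a unit. A diagram represents the strategy in which $m\to n$ whenever some path leads from $m$ to $n$.

\begin{lemma}\label{lem:acyclic}
Given strategies $\sigma_i:A_{i-1}\to A_i$ for $1\le i\le k$, there is a total order on the moves of $A_0,\dots,A_k$ which extends the order of each game and all the dependencies. Moreover, no directed walk in a diagram visits a gate twice.
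\end{lemma}
\begin{proof}
Choose for each $i$ such an order on the moves of $A_{i-1}$ and $A_i$. Two finite total orders which agree on their intersection have a common extension, so these orders can be merged one after the other.

For a layer $\id\otimes g\otimes\id$, choose the following order: the ends of the wires on the left of $g$, wire by wire; the entries of $g$; its exits; the ends of the wires on its right. This is possible because entries precede exits in the source and in the target of each generator. A directed walk increases in the merged order, so it cannot return from an exit of $g$ to an entry of $g$.
\end{proof}

In particular a diagram has finitely many paths, and every directed walk extends to a path. An \emph{encounter} of two paths is a gate which they traverse by different passages. It is a \emph{separation} when the two passages have the same entry.

\section{Canonical forms}

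\subsection{Legal wires}
We classify the ports of the gates other than units as \emph{falling} or \emph{rising}. Of two top ports, the left one is falling and the right one is rising. Of two bottom ports, the left one is rising and the right one is falling. The top port of $\delta^X$ and the bottom port of $\varphi^P$ are falling. The bottom port of $\mu^X$ and the top port of $\varphi^O$ are rising. In the pictures below, falling ports lie on lines of the shape $\diagdown$ and rising ports on lines of the shape $\diagup$.

A \emph{triangle} is a configuration of three gates wired as in
\[
\kappa^X=(\mu^X\otimes\id_X)\circ(\id_X\otimes\gamma^X)\circ(\delta^X\otimes\id_X):XX\to XX .
\]
Its \emph{left wire} is the one joining $\delta^X$ directly to $\mu^X$. Its four outer ports are classified like those of a crossing.

\begin{definition}
A wire joining two gates is \emph{illegal} in each of the following cases:
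\begin{itemize}
\item[(I1)] one of the two gates is a unit;
\item[(I2)] it is attached to the entry of a turning gate;
\item[(I3)] it joins a rising bottom port to a falling top port, and is not the left wire of a triangle.
\end{itemize}
A diagram is \emph{canonical} when it has no illegal wire.
\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item A wire joining two gates of a subdiagram is illegal there if and only if it is illegal in the whole diagram.
\item In a canonical diagram, every gate is connected to the boundary.
\item A canonical diagram with at least one gate has the form $D'\circ(\id\otimes g\otimes\id)$, where $g$ is a triangle or a gate belonging to no triangle.
\end{enumerate}
\end{lemma}
\begin{proof}
A subdiagram containing the $\delta$ and the $\mu$ of a triangle contains its crossing, which lies between them. This proves (1). The highest gate of a component not connected to the boundary would be some $\eta^X$ or a cup, and would carry an illegal wire. This proves (2). Finally, triangles are pairwise disjoint and by (2) enclose no gate. We can thus slide the $\delta$ of each triangle down to its crossing and the $\mu$ up to it, which proves (3).
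\end{proof}

\subsection{Hook diagrams}
Let $\sigma:a_1\cdots a_m\to b_1\cdots b_n$ be a strategy. Place its moves as equally spaced \emph{points} on a vertical line, in the order
\[
a_m,\dots,a_1,b_1,\dots,b_n
\]
from top to bottom, and number them increasingly in this order. On the left of the line, join the \emph{top points} $a_i$ to the top boundary and the \emph{bottom points} $b_j$ to the bottom boundary by disjoint wires.

A dependency between points $s<t$, in either direction, is a \emph{chord} $(s,t)$. For any $s<t$, the \emph{cell} $(s,t)$ is the place where the diagonal going down and to the right from $s$ meets the diagonal going up and to the right from $t$. If $s$ is the upper end of some chord, its \emph{falling ray} runs along the first diagonal up to the farthest chord $(s,t)$. If $t$ is the lower end of some chord, its \emph{rising ray} runs along the second diagonal up to the farthest chord $(s,t)$.

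A cell is \emph{occupied} when both rays reach it. An occupied cell which is not a chord holds a crossing. The cell of a chord is filled according to the rays which continue beyond it:
\[
\begin{array}{c|cccc}
\text{rays continuing}&\text{both}&\text{falling only}&\text{rising only}&\text{neither}\\\hline
\text{content}&\text{triangle}&\delta&\mu&\text{no gate (a \emph{bend})}
\end{array}
\]
A point is filled according to the rays which start from it:
\[
\begin{array}{c|cccc}
\text{rays}&\text{both}&\text{falling only}&\text{rising only}&\text{neither}\\\hline
\text{top point}&\varphi^P&\text{no gate}&\eps^{OP}&\eps^X\\
\text{bottom point}&\varphi^O&\eta^{OP}&\text{no gate}&\eta^X
\end{array}
\]

We next assign types. A chord between a top and a bottom point has the common type of its ends. A chord between two top points has type $O$, and its lower end is the input. A chord between two bottom points has type $P$, and its upper end is the input. All chords on a ray have the same type, which we give to the ray.

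The only gate missing from $\Sigma$ would be a crossing of a falling $O$-ray with a rising $P$-ray at some cell $(s,t)$. In that case $s$ and $t$ are a top and a bottom output. Since both rays continue, there are dependencies $t'\to s$ and $s'\to t$, with $t'$ after $t$ in the target and $s'$ after $s$ in the source. This is a cycle, so the case does not occur.

We have thus defined a diagram $H(\sigma)$, the \emph{hook diagram} of $\sigma$ (Figure~\ref{fig:hook}). Regard the point $s$ as a cell $(s,s)$. Then any enumeration of the cells compatible with the product order decomposes $H(\sigma)$ into layers, a triangle counting as three consecutive layers.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.45]
\draw[dotted] (0,-1)--(0,-11);
\draw (0,-2)--(2,-4)--(0,-6)--(2,-8)--(0,-10);
\draw (0,-4)--(2,-6)--(0,-8);
\draw (0,-2)--(-1,-1)--(-1,0) node[above]{$a_3$};
\draw (0,-4)--(-2.5,-1.5)--(-2.5,0) node[above]{$a_2$};
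\draw (0,-6)--(-4,-2)--(-4,0) node[above]{$a_1$};
\draw (0,-8)--(-3,-11)--(-3,-11.5) node[below]{$b_1$};
\draw (0,-10)--(-1,-11)--(-1,-11.5) node[below]{$b_2$};
\node[circle,draw,fill=white,inner sep=1pt] at (0,-6) {\scriptsize$\varphi$};
\node[circle,draw,fill=white,inner sep=1pt] at (1,-5) {\scriptsize$\gamma$};
\node[circle,draw,fill=white,inner sep=1pt] at (1,-7) {\scriptsize$\kappa$};
\end{tikzpicture}
\caption{The hook diagram $\kappa^P\circ(\varphi^P\otimes\id_P)\circ(\id_P\otimes\gamma^{OP})$ of the strategy $PPO\to PP$ with dependencies $a_1\to a_3$, $a_1\to b_1$, $a_1\to b_2$ and $a_2\to b_1$.}
\label{fig:hook}
\end{figure}

The \emph{hook} of a chord $(s,t)$ is the route from one of its ends to the other along the two rays, through the cell $(s,t)$. Two chords are \emph{interleaved} when they can be written $(s,t)$ and $(s',t')$ with $s<s'<t<t'$.

\begin{lemma}\label{lem:hook}
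The diagram $H(\sigma)$ is canonical and represents $\sigma$. Moreover:
\begin{enumerate}
\item Its paths are the hooks, together with a single wire to a unit for each move belonging to no chord.
\item A hook joining two top points or two bottom points takes exactly one turn, in its first gate. Other hooks take none.
\item Two hooks have exactly one encounter if their chords share an end or are interleaved, and none otherwise. The encounter is a separation exactly when they start at the same input.
\end{enumerate}
\end{lemma}
\begin{proof}
Units and entries of turning gates are attached to the boundary. Outside triangles, a wire between two gates follows a ray, or goes down from a falling ray to a rising ray at a bend. So no wire is illegal.

A path can change rays only at the cell of a chord. It can only pass from a falling to a rising ray in type $P$, and from a rising to a falling ray in type $O$. This gives (1) and (2), and shows that $H(\sigma)$ represents $\sigma$.

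Two hooks with a common end either share part of a ray and branch at one cell, or meet only at a fork. Interleaved hooks cross at the cell $(s',t)$, and other hooks are disjoint. A triangle can be traversed in three ways, and any two of them have exactly one encounter in it. This gives (3).
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{lem:graph}
A canonical diagram $D$ representing $\sigma$ has the same graph as $H(\sigma)$.
\end{lemma}
\begin{proof}
We use induction on the number of gates. For an identity, the chords are nested and all occupied cells are bends. Otherwise write $D=D'\circ(\id\otimes g\otimes\id)$ as in Lemma~\ref{lem:basic}. By induction, $D'$ has the graph of some $H(\sigma')$. The bottom ports of $g$ are attached to consecutive top points of $H(\sigma')$, and legality has two consequences.
\begin{itemize}
\item[(a)] If a falling port of $g$ is attached to $s'$, then $s'$ has a falling ray and no rising ray, by (I1) and (I2).
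\item[(b)] If a rising port of $g$ is attached to $s$, this wire ends neither at a unit nor at a falling port. So $s$ has no rising ray, and the first occupied cell $(s,t)$ of its falling ray is a bend. Hence $(s,t)$ is the only chord at $s$, and a chord whose upper end is above $s$ has its lower end above $s$ or below $t$.
\end{itemize}
In each of the following cases we describe the chords of $\sigma$. The description shows that the graph of $H(\sigma)$ is that of $H(\sigma')$ with $g$ added.

If $g$ is $\eps^X$, we add a point without chords. If it is a cap, we add two adjacent points joined by a chord. If it is $\varphi^P$, we add a point just above $s'$ and join it to $s'$. A chord between adjacent points gives here a bend and meets no other ray.

If $g$ is $\mu^X$, we replace $s$ by two adjacent points, both joined to $t$. By (b), no other ray meets their falling rays. The cell of the lower point holds $\mu^X$, and that of the upper point is a bend.

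If $g$ is a crossing, a triangle or $\delta^X$, then $s'$ is just above $s$. By (a) and (b), the falling ray of $s'$ goes beyond $(s',t)$ and has no occupied cell up to there. For a crossing, we exchange the points $s$ and $s'$, which keep their chords. For a triangle, we exchange them and also join $s'$ to $t$. For $\delta^X$, we delete $s$ and join $s'$ to $t$. Each time, the cell of $s'$ and $t$ becomes the first occupied cell on the falling ray of $s'$, and it holds $g$. No other gate changes.

If $g$ is $\eta^X$, a cup or $\varphi^O$, its leftmost bottom wire goes directly to the bottom boundary. In $H(\sigma')$ this wire is a hook $(s,t)$ without gates. By Lemma~\ref{lem:hook}, no other chord shares an end with it or is interleaved with it. For $\eta^X$, we delete $s$ and its chord. In the other two cases, $s'$ is just above $s$ and all its chords $(s',t')$ have $t'>t$. We replace them by chords $(t,t')$ and delete $s'$; for the cup we also delete $s$ and its chord. No falling ray of a point between $s$ and $t$ meets the rising ray of a point $t'>t$. So the new falling ray of $t$ carries the same gates as the old ray of $s'$, at the same places along the rising rays. The point $t$ now holds $g$.
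\end{proof}

\begin{proposition}\label{prop:unique}
Each strategy $\sigma$ is represented by exactly one canonical diagram, namely $H(\sigma)$.
\end{proposition}
\begin{proof}
Let $D$ be canonical and represent $\sigma$. We use induction on its number of gates, the case of an identity being clear.

Suppose that $H(\sigma)$ has a gate in a cell $(s,t)$ where $s$ is a top point. These cells can be enumerated first, and all their gates have top ports. So $H(\sigma)=H'\circ(\id\otimes g\otimes\id)$ for a gate $g$ with at least one top port. By Lemma~\ref{lem:graph}, $D$ has a gate $g$ attached to the same consecutive boundary wires. By Lemma~\ref{lem:basic}(2), no gate is enclosed between these wires. We can therefore slide $g$ to the top and write $D=D'\circ(\id\otimes g\otimes\id)$. The diagrams $D'$ and $H'$ are canonical and have the same graph, so they represent the same strategy. By induction they are equal.

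Otherwise, all gates lie in cells $(s,t)$ where $t$ is a bottom point. These gates all have bottom ports, and we argue in the same way with the last layer.
\end{proof}

\section{A convergent presentation of strategies}

\subsection{The rules}
An \emph{obstruction} is a non-canonical diagram whose subdiagrams with fewer gates are all canonical, and which has no idle wire on its left or on its right. Every non-canonical diagram contains an obstruction.

\begin{lemma}\label{lem:obstruction}
An obstruction consists of two gates joined by an illegal wire, or has the form
\[
(g\otimes\id)\circ(\id_X\otimes c)\circ(h\otimes\id),
\]
where $h$ has two bottom ports, $g$ has two top ports, their left ports are joined by an illegal wire, and $c$ is an ordinary gate or a triangle. In particular it has at most five gates, and there are finitely many obstructions.
\end{lemma}
\begin{proof}
Let $w$ be an illegal wire of an obstruction $L$, from $h$ down to $g$. By minimality, $h$ is first and $g$ is last in every decomposition of $L$ into layers. If Lemma~\ref{lem:slide} applies, $L$ has two gates. Otherwise $h$ has two bottom ports, $g$ has two top ports, and $w$ joins the two left ports or the two right ports. A wire joining the two right ports is legal, so $w$ joins the left ones.

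Removing $g$ leaves a canonical diagram, which is a hook diagram by Proposition~\ref{prop:unique}. The gate $g$ is applied to two bottom points $t$ and $t+1$, the wire of $t$ being $w$. Thus $h$ lies in a cell $(s,t)$ with $s\le t$, belongs to no triangle, and there is no gate in the cells $(s',t)$ with $s'>s$.

Enumerate the cells $(s',t')$ in three groups. The second group is defined by $s'\ge s$ and $t\le t'\le t+1$, the third by $t'>t+1$, and the first contains the remaining cells. Gates of the first group would precede $h$, and those of the third commute with $g$. So these two groups hold no gate.

Consider the second group. A gate at the point $t+1$ would be joined to $g$ by an illegal wire. By minimality it would be the first gate $h$, which is impossible. A gate at $(s',t+1)$ with $s<s'\le t$ would require a falling ray from $s'$ which crosses $w$ or starts on it, hence a gate at $(s',t)$. This is impossible too. Only $h$ and the content $c$ of the cell $(s,t+1)$ remain.
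\end{proof}

\begin{definition}\label{def:rules}
The system $\mathfrak S$ has one rule $L\To H(\sigma)$ for each obstruction $L$, where $\sigma$ is the strategy represented by $L$.
\end{definition}

\subsection{Termination}
We call turns \emph{marked} passages; Section~\ref{sec:mrel} will use another marking. The \emph{load} of an encounter is the total number of marked passages which the two paths take after leaving that gate.

We give a \emph{rank} to each passage of an ordinary gate, according to its position and regardless of its orientation:
\[
\begin{array}{c|l}
0&\text{right passage of $\delta$; passage of a crossing between top left and bottom right}\\
1&\text{left passage of $\delta$}\\
2&\text{left passage of $\mu$}\\
3&\text{right passage of $\mu$; passage of a crossing between top right and bottom left}
\end{array}
\]
A \emph{run} of a path is a maximal sequence of consecutive passages through ordinary gates. A run goes only downwards or only upwards. An \emph{inversion} consists of a path $p$, two passages in one run of $p$ such that the upper one has the greater rank, and, for each of these two gates, a path which $p$ encounters there.

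The \emph{weight} of a diagram is the tuple $(N,T,S,U,E,V)\in\mathbb N^6$ defined below. Weights are compared lexicographically.
\[
\begin{array}{c|l}
N&\text{number of paths}\\
T&\text{number of marked passages taken, summed over all paths}\\
S&\text{sum of the loads of the separations, over all pairs of paths}\\
U&\text{sum of the loads of the encounters, over all pairs of paths}\\
E&\text{number of encounters, summed over all pairs of paths}\\
V&\text{number of inversions}
\end{array}
\]

\begin{proposition}\label{prop:term}
For each rule $L\To H$ of $\mathfrak S$ and each context $K$, the weight of $K[H]$ is smaller than that of $K[L]$.
\end{proposition}
\begin{proof}
Call the paths of $L$ and $H$ \emph{local}, and those of $K[L]$ and $K[H]$ \emph{global}. Every local path extends to a global one, and a global path may contain several local ones. When comparing the ends of local paths, we do not distinguish between units.

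\emph{Step 1: paths.} The local paths of $H$ have pairwise different pairs of ends. For each of them, $L$ has a local path with the same ends. For a hook this holds because $L$ and $H$ represent the same strategy. If a move belongs to no chord, then any path of $L$ at that move has a unit at its other end.

Choose such a path of $L$ for each path of $H$. Substitution gives an injection from the paths of $K[H]$ to those of $K[L]$. If some local path of $L$ was not chosen, a global path extending it is not in the image, and $N$ decreases. We may therefore assume that the local paths correspond bijectively, and hence so do the global paths.

\emph{Step 2: turns.} A local path joining two moves on the same side must take a turn. By Lemma~\ref{lem:hook}(2), no local path takes more turns in $H$ than in $L$. So $T$ decreases unless corresponding local paths take equally many turns, which we now assume. The encounters located in $K$, and their loads, are then the same on both sides.

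\emph{Step 3: encounters.} Suppose that two local paths have an encounter in $H$. We claim that they have one in $L$. If they start at the same input, they have different ends, so they separate in $L$. Otherwise they have the same output or interleaved ends, so by planarity they have a common gate in $L$. Take the first such gate along one of them. They reach it by different entries, so it is an encounter.

The load of an encounter inside $L$ or $H$ is the sum of two terms. One is its \emph{local load}, computed in $L$ or $H$. The other counts the marked passages taken after the ends of the two local paths, and is the same on both sides. By Lemma~\ref{lem:hook}, two local paths of $H$ have at most one encounter. Its local load is zero, and it is a separation only if they start at the same input.

Consequently none of $S,U,E$ increases. One of them decreases unless both of the following hold, which we now assume:
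\begin{itemize}
\item[(i)] any two local paths have as many encounters in $L$ as in $H$;
\item[(ii)] every encounter in $L$ has local load zero.
\end{itemize}

\emph{Step 4: the gates of $L$ are ordinary.} Suppose that a wire of $L$ joins a unit to a gate $k$, and take a local path through this wire. If $k$ is a unit, this path has no counterpart in $H$. If $k$ is a cup or a cap, it takes a turn while its counterpart does not. If $k$ has two passages, it has an encounter while its counterpart has none. So $L$ has no wire of kind (I1).

Suppose that a wire leads from a gate $k$ to the entry of a turning gate. Some local path traverses $k$ and then takes that turn. If $k$ is a cup or a cap, this path takes two turns, contrary to Step~2. Otherwise $k$ gives an encounter of positive local load, contrary to (ii). So $L$ has no wire of kind (I2).

The rising bottom ports and the falling top ports of turning gates are entries. The illegal wire of $L$ is therefore of kind (I3) and joins ordinary gates. By Lemma~\ref{lem:obstruction}, all gates of $L$ are ordinary. All local paths then join the top to the bottom, so all gates of $H$ are ordinary too.

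\emph{Step 5: inversions.} Consider two local paths with exactly one encounter. The ranks of their passages there are determined by their ends. Indeed, if they have the same top end, the encounter is a $\delta$, and the path whose bottom end is on the left uses the left passage. The case of a common bottom end is symmetric. If the four ends are distinct, the encounter is a crossing, since sharing a wire would require two encounters. The path whose top end is on the left then has rank $0$, and the other has rank $3$.

By (i), each local path thus encounters the same paths, with the same ranks, in $L$ and in $H$. A run contains at most one local path. Hence there are equally many inversions on both sides among those with at least one of their two passages in $K$.

Read a hook from top to bottom. Its ranks are $0$ along the falling ray, then $1$ and $2$ (when present) in the cell of its chord, then $3$ along the rising ray. So no inversion has both passages in $H$. It remains to find one with both passages in $L$.

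Let $w$ be the illegal wire. A rising bottom port belongs to a passage of rank $3$, except the left port of $\delta$, which has rank $1$. A falling top port belongs to a passage of rank $0$, except the left port of $\mu$, which has rank $2$. So $w$ gives an inversion unless it joins the left port of a $\delta$ to the left port of a $\mu$. In that case
\[
L=(\mu\otimes\id)\circ(\id_X\otimes c)\circ(\delta\otimes\id),
\]
where $c$ is an identity, $\delta$, $\mu$ or a triangle; it is not a crossing because $w$ is illegal. Each of these links its leftmost top port with its leftmost bottom port. Then $L$ has two local paths with the same ends, contrary to Step~1. Therefore $V$ decreases.
\end{proof}

Lemma~\ref{lem:method} now applies, by Proposition~\ref{prop:unique}, Definition~\ref{def:rules} and Proposition~\ref{prop:term}. With Lemma~\ref{lem:obstruction} we obtain:

\begin{theorem}\label{thm:games}
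The system $\mathfrak S$ is a finite convergent presentation of $\Games$. It has fifteen generators, and its left-hand sides have at most five gates. The normal form of a diagram is the hook diagram of the strategy it represents.
\end{theorem}

The proof does not use the presentation theorem of~\cite{M08,M11}, so it gives in particular a new proof that $\Games$ is finitely presented.

\section{Convergent presentations of relations}

The objects of $\Rel$ and $\MRel$ are the natural numbers. Their morphisms are matrices, with Boolean entries and with entries in $\mathbb N$ respectively, and the tensor product is the direct sum. It is known that $\MRel$ is presented by the theory of bicommutative bialgebras, and that adding the equation $\mu\circ\delta=\id$ presents $\Rel$~\cite{Pir,Lack,M08}. In this section all wires have type $P$, and we omit the superscripts.

\subsection{Relations}
The category $\Rel$ is the full subcategory of $\Games$ on the words $P^n$. The hook diagram of a relation uses only $\mu,\eta,\delta,\eps,\gamma$, so we can restrict $\mathfrak S$ to these generators.

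To list the rules, write $g_i$ for a layer with $i$ wires on the left of $g$, and read words from top to bottom. Thus $\kappa_i$ abbreviates $\delta_i\gamma_{i+1}\mu_i$. Eleven obstructions contain a unit:
\[
\begin{array}{llll}
\eta_0\mu_0\To\id&\eta_1\mu_0\To\id&\eta_0\delta_0\To\eta_0\eta_0&\eta_0\eps_0\To\id\\
\delta_0\eps_0\To\id&\delta_0\eps_1\To\id&\mu_0\eps_0\To\eps_0\eps_0\\
\eta_0\gamma_0\To\eta_1&\eta_1\gamma_0\To\eta_0&\gamma_0\eps_0\To\eps_1&\gamma_0\eps_1\To\eps_0
\end{array}
\]
Nine consist of two ordinary gates:
\[
\begin{array}{lll}
\delta_0\delta_0\To\delta_0\delta_1&\delta_0\gamma_0\To\delta_0&\delta_0\mu_0\To\id\\
\gamma_0\delta_0\To\delta_1\gamma_0\gamma_1&\gamma_0\gamma_0\To\id&\gamma_0\mu_0\To\mu_0\\
\mu_0\delta_0\To\delta_1\kappa_0\mu_1&\mu_0\gamma_0\To\gamma_1\gamma_0\mu_1&\mu_0\mu_0\To\mu_1\mu_0
\end{array}
\]
By Lemma~\ref{lem:obstruction}, the others are the words $h_0c_1g_0$ with $h\in\{\delta,\gamma\}$, $c\in\{\delta,\mu,\gamma,\kappa\}$ and $g\in\{\gamma,\mu\}$, apart from the triangle itself:
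\[
\begin{array}{llll}
\delta_0\delta_1\gamma_0\To\delta_0\delta_1&\delta_0\mu_1\gamma_0\To\kappa_0&\delta_0\gamma_1\gamma_0\To\gamma_0\delta_1&\delta_0\kappa_1\gamma_0\To\kappa_0\delta_1\\
\delta_0\delta_1\mu_0\To\delta_0&\delta_0\mu_1\mu_0\To\mu_0&&\delta_0\kappa_1\mu_0\To\kappa_0\\
\gamma_0\delta_1\gamma_0\To\delta_0\gamma_1&\gamma_0\mu_1\gamma_0\To\gamma_1\mu_0&\gamma_0\gamma_1\gamma_0\To\gamma_1\gamma_0\gamma_1&\gamma_0\kappa_1\gamma_0\To\gamma_1\kappa_0\gamma_1\\
\gamma_0\delta_1\mu_0\To\kappa_0&\gamma_0\mu_1\mu_0\To\mu_1\mu_0&\gamma_0\gamma_1\mu_0\To\mu_1\gamma_0&\gamma_0\kappa_1\mu_0\To\mu_1\kappa_0
\end{array}
\]

\begin{theorem}\label{thm:rel}
These 35 rules form a convergent presentation of $\Rel$ on the generators $\mu,\eta,\delta,\eps,\gamma$.
\end{theorem}

\subsection{Multirelations}\label{sec:mrel}
To handle multiplicities we write them in binary. We add two \emph{doubling} gates,
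\[
d=\mu\circ\delta:\;x\mapsto 2x,
\qquad
\psi=(\id\otimes d)\circ\delta:\;x\mapsto(x,2x).
\]
The gate $d$ has one passage, which is marked. The gate $\psi$ has an unmarked passage to its left exit and a marked one to its right exit. Doubling gates are not ordinary, and their ports are neither rising nor falling. The \emph{exponent} of a path is the number of marked passages it takes. The entry $(i,j)$ of the matrix represented by a diagram is the sum of $2^k$ over the paths from $i$ to $j$, where $k$ is the exponent of the path.

We keep (I1) and (I3) and replace (I2) by:
\begin{itemize}
\item[(I2$'$)] the wire leads from a gate to a doubling gate, and does not come from a marked passage.
\end{itemize}

\begin{lemma}\label{lem:mrel-canon}
Each matrix over $\mathbb N$ is represented by exactly one canonical diagram.
\end{lemma}
\begin{proof}
By (I2$'$), the doubling gates of a canonical diagram form chains hanging from the inputs, each gate being attached to the marked exit of the preceding one. We can slide them to the top. The diagram then reads $H(R)\circ(C_1\otimes\dots\otimes C_m)$, where the $C_i$ are possibly empty chains and $R$ is a relation.

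The chain $C_i$ sends $x$ to the list of the $2^kx$ for $k$ in a finite nonempty set $J_i$, in increasing order. Each such set comes from exactly one chain: for $0\le k<\max J_i$, take $\psi$ if $k\in J_i$ and $d$ otherwise. By (I1), every exit of a nonempty chain is related by $R$ to some output.

There is at most one path in $H(R)$ between two given ends. So $R$ relates the wire $(i,k)$ to $j$ exactly when $2^k$ occurs in the binary expansion of the entry $(i,j)$. The set $J_i$ consists of the exponents occurring in row $i$, or is $\{0\}$ if this row is zero. The matrix thus determines the diagram. Conversely, these prescriptions define a canonical diagram for every matrix.
\end{proof}

\begin{lemma}\label{lem:mrel-obs}
There are 52 obstructions.
\end{lemma}
\begin{proof}
An illegal wire attached to a doubling gate ends at a gate with a single top port. By Lemma~\ref{lem:slide}, the obstruction then has two gates. There are 14 such obstructions of kind (I2$'$): one of $d,\psi$ is attached to one of the six bottom ports of $\eta,\delta,\mu,\gamma$, or to the left exit of $\psi$. There are 3 more, in which $\eps$ follows a doubling gate.

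In any other obstruction, the first gate is never a doubling gate. Removing the last gate leaves a canonical diagram. If that diagram had a doubling gate, one could be placed first. So there is none, and the obstruction is one of the 35 above.
\end{proof}

As before, we rewrite each obstruction to the canonical diagram of its matrix. For instance, $\delta_0\mu_0\To d_0$ and $\delta_0\delta_1\mu_0\To\psi_0\gamma_0$.

\begin{lemma}\label{lem:mrel-term}
Each of these rules $L\To H$ decreases the weight in every context.
\end{lemma}
\begin{proof}
A sum of $r$ powers of two has at most $r$ ones in binary, and has exactly $r$ only if the powers are distinct. So $H$ has at most as many paths as $L$ between any two ends. As in Step~1 above, $N$ decreases unless the local paths correspond bijectively. In that case the paths from inputs to outputs can be matched so as to preserve exponents. Paths of $H$ with a unit at one end have exponent zero. So $T$ decreases unless all exponents are preserved, which we now assume.

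This settles the obstructions made of a unit and a doubling gate: each has either a superfluous path, or a path of positive exponent with a unit at one end.

If $L$ has no doubling gate, all exponents are zero. Its matrix then has entries $0$ and $1$, and $H$ is the hook diagram of a relation. Steps~3 to~5 apply without change.

In the remaining cases, $L$ consists of a gate $k\in\{\delta,\psi,\mu,\gamma\}$ followed by a doubling gate. All its exponents are at most $1$. Each chain of $H$ thus has at most one gate, and all local loads in $H$ are zero. In $L$, some encounter at $k$ has positive local load.

If $k$ is $\delta$ or $\psi$, then any two local paths have exactly one separation, both in $L$ and in $H$, and the encounters at $k$ are separations. So $S$ decreases.

If $k$ is $\mu$ or $\gamma$, any two local paths have an encounter in $L$, and two paths from the same input separate in $L$. In $H$, two paths from the same input separate at a $\psi$. Their outputs are in the same order as its exits, so they do not meet again. Two paths from different inputs have at most one encounter in $H$, and it is not a separation. So $S$ does not increase and $U$ decreases.
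\end{proof}

By Lemma~\ref{lem:method}, we conclude:

\begin{theorem}\label{thm:mrel}
The category $\MRel$, that is, the theory of bicommutative bialgebras, has a convergent presentation with 52 rules on the generators $\mu,\eta,\delta,\eps,\gamma,d,\psi$.
\end{theorem}

\section{Strategies with witnesses}

A strategy remembers which variables occur in a witness, but forgets the witness itself. Strategies annotated with terms were studied, on more general games, by Alcolei, Clairambault, Hyland and Winskel~\cite{ACHW}. We now extend our presentation to such strategies on the games considered here.

Fix a finite set $\mathcal F$ of function symbols with arities. A morphism $A\to B$ of $\Games_{\mathcal F}$ assigns to each output a term over $\mathcal F$ whose variables are inputs. We require that the pairs $m\to n$ such that $m$ occurs in the term of $n$ form a strategy. To compose, we repeatedly replace each move of the middle game by its term. By Lemma~\ref{lem:acyclic}, the terms in a sequence of composable morphisms form an acyclic system of equations. Its solution is unique, so composition is well defined and associative.

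Remove $\mu^P,\delta^O,\eta^P,\eps^O$ from $\Sigma$. In the eleven remaining generators, each exit ends exactly one passage, and we assign to it the variable of the corresponding entry. For each $f\in\mathcal F$ of arity $n$, add two \emph{function gates}
\[
f^P:P^n\to P,\qquad f^O:O\to O^n .
\]
They apply $f$ to their entries, read from left to right for $f^P$ and from right to left for $f^O$. They have a passage from each entry to the exit, so a path may now also start at a constant. The proof of Lemma~\ref{lem:acyclic} still applies. We keep (I1)--(I3) for wires between two of the eleven old gates, and also declare a wire illegal when:
\begin{itemize}
\item[(I4)] it leads from the exit of a function gate to a gate which is not a function gate.
\end{itemize}

\begin{lemma}\label{lem:terms-canon}
Each morphism of $\Games_{\mathcal F}$ is represented by exactly one canonical diagram. An obstruction is either an obstruction over the eleven old generators, or consists of two gates joined by a wire of kind (I4).
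\end{lemma}
\begin{proof}
In a canonical diagram, the function gates form trees rooted at the outputs. The $O$-trees slide to the top and the $P$-trees to the bottom. These trees are the syntax trees of the terms, and between them lies a hook diagram $H(\sigma')$. The strategy $\sigma'$ is obtained by replacing each output by one move for each occurrence of a variable in its term, depending on that variable only. This proves uniqueness.

Conversely, the set $\sigma'$ defined in this way from a morphism is acyclic. Each of its outputs has exactly one dependency, so $H(\sigma')$ uses none of the four removed generators. This proves existence.

Lemma~\ref{lem:slide} applies to every wire of kind (I4). In an obstruction without such a wire, the first and last gates are never function gates. Removing the last gate leaves a canonical diagram, in which some $f^O$ could be placed first if there were any. Removing the first gate excludes the gates $f^P$ in the same way.
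\end{proof}

\begin{theorem}\label{thm:terms}
For every finite $\mathcal F$, rewriting each obstruction to the canonical diagram with the same interpretation gives a finite convergent presentation of $\Games_{\mathcal F}$.
\end{theorem}
\begin{proof}
Only termination remains to be shown. We count encounters only at old gates. An \emph{event} on a path is a turn, a unit at which the path ends, or an encounter with another specified path. Let $W$ be the number of triples consisting of a path, a function gate on it, and a later event on it. We use the weight $(N,T,W,S,U,E,V)$.

Consider a rule over the old generators which leaves $N$ and $T$ unchanged. By Steps~1 to~3 of the proof of Proposition~\ref{prop:term}, no local path gains events, so $W$ does not increase. The same proof shows that $(S,U,E,V)$ decreases.

Now let $L$ consist of a function gate $f$ whose exit leads to an old gate $g$, and let $H$ be its canonical diagram. The local paths of $L$ and $H$ have the same ends, except that a path from a constant to a unit disappears. If $f$ is a constant and $g$ is a unit or a turning gate, then $N$ or $T$ decreases. In all other cases the local paths correspond bijectively and take the same numbers of turns.

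Two local paths using the same passage of $g$ give nested hooks in $H$, because of the order chosen for the arguments of $f^O$. They therefore have no encounter in $H$. Two local paths using different passages of $g$ have an encounter in $L$, and at most one in $H$. Paths of $H$ ending at a unit have no encounter. So no local path gains events.

A local path of $H$ contains a function gate only if the corresponding path of $L$ does, and this gate is then its last one. In $L$, on the other hand, the gate $g$ provides an event after $f$. Hence $W$ decreases.
\end{proof}

\section{Conclusion}
We have given finite convergent presentations for strategies, with or without witnesses, for relations and for bicommutative bialgebras. In each case, two composites of generators are equal exactly when local rewritings, performed in any order, lead them to the same diagram.

For relations, the usual generators suffice. For $\Games$ and $\MRel$ we have added two derived generators, as Lafont added one for linear maps. Whether these two categories have finite convergent presentations on their original generators remains open.

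Our games are sequences of quantifiers, as in~\cite{M08}, and we have not treated connectives. They lead to games which are trees, so that the moves no longer lie on a line. Extending our results to them would require a replacement for hook diagrams.

\end{document}
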